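\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\C}{{\cal C}}
\newcommand{\G}{{\cal G}}
\newcommand{\Pa}{{\cal P}}

\title{The Web of Complete Intersection $G_2$ Vacua is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $G_2$ spaces $(\C\times S^1)/\Z_2$, where $\C$ is a complete
intersection Calabi-Yau threefold with an antiholomorphic involution inherited
from the ambient product of projective spaces. Partouche and Pioline related
several families of them by conifold transitions, and left open whether all are
so related. We prove that each of them is connected to one manifold with
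$(b_2,b_3)=(0,73)$. When the involution acts freely, the path can be chosen so
that the $G_2$ space is smooth except at finitely many conifold points. This
holds in every chamber of the real parameter space, including when the ambient
involution has fixed points. We also show that nodes fixed by the involution
cannot be avoided. Transitions without them conserve a bordism class in
$\Z_{16}$, and this class separates a manifold with $(b_2,b_3)=(9,30)$ from the
smooth quotients of the tetraquadric.
\end{abstract}

\section{Introduction}

Compactifications of string theory on spaces of different topology are often
branches of a single moduli space. The best understood case is that of complete
intersection Calabi-Yau (CICY) threefolds \cite{CDLS}. Green and H\"ubsch found
that conifold transitions connect each of them to the tetraquadric, the
hypersurface of degree $(2,2,2,2)$ in $(\CP^1)^4$ \cite{GH,CGH}, and a detailed
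proof was later given by Wang \cite{Wang}. In type II string theory these
transitions are described by the condensation of light black holes
\cite{Strominger,GMS}. The aim of this paper is to prove the corresponding
connectedness statement for a class of backgrounds with ${\cal N}=1$
supersymmetry.

These backgrounds are compactifications of M-theory on Joyce's quotients
\cite{Joyce}
\begin{equation}\label{g2}
\G=(\C\times S^1)/\sigma ,
\end{equation}
where $\sigma$ reflects the circle and acts on the threefold $\C$ by an
antiholomorphic involution $w$. If $w$ acts freely, $\G$ is a smooth manifold of
holonomy $SU(3)\rtimes\Z_2\subset G_2$ \cite{HM}. Otherwise it is an orbifold.
Partouche and Pioline \cite{PP} showed that conifold transitions of CICY's can
descend to $\G$. They worked out the descendants of two chains of threefolds,
and linked the nine types of involution of the tetraquadric to one another. They
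did not show that every quotient of a CICY is related to these nine, the
difficulty being that fixed points might appear along the way. The
configurations whose ambient involution is free were then enumerated by
Grigorian \cite{Grigorian}. Transitions at nodes fixed by $w$ were studied in
compact examples \cite{KKP,GKP} and in the local model \cite{Hori}. For free
holomorphic actions of $\Z_3$, the web of CICY quotients was shown to be
connected in \cite{CC}. To our knowledge the question for the spaces \eqref{g2}
has remained open.

It does not follow from the complex case. The coefficients of the equations are
now real, so that the parameter space of one configuration falls into chambers.
A chamber is not guaranteed to contain the determinantal equations on which the
method of \cite{GH} relies, and a path that leaves it may create fixed points.
Such chambers are hard to classify even for intersections of quadrics
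\cite{DIK}. We shall therefore contract as far as possible before attempting to
split, and then treat the few configurations that remain.

Let $\G_*$ be the quotient obtained from the tetraquadric with the antipodal map
on each $\CP^1$. Our two results are the following.

\begin{itemize}
\item[(I)] {\em Let $\C$ be any CICY threefold, with an antiholomorphic
involution of the ambient space that preserves its system of equations. Then
$\G$ is connected to $\G_*$ by finitely many conifold transitions. If $w$ acts
freely on $\C$, the path can be chosen so that it acts freely on every smooth
threefold along the way.}

\item[(II)] {\em The last statement becomes false if $w$ is also required to act
freely on the nodal threefolds. There is a counterexample with
$(b_2,b_3)=(9,30)$ whose involution is free on the whole ambient space.}
\end{itemize}

Thus the question of \cite{PP} has a positive answer, for a larger class than
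was considered there, but the transitions with exchanged nodes on which that
paper concentrates are not enough. The paths in (I) are continuous paths of
$G_2$ metrics in the Gromov-Hausdorff sense. Some orbifolds \eqref{g2} have
recently been resolved into manifolds of full holonomy $G_2$ \cite{JK,CPS}. When
the underlying threefold is as in (I), these manifolds are attached to the same
web at their orbifold limit. Our statements concern classical geometry, and we
say nothing about the superpotential generated by membrane instantons \cite{HM}.

The paper is organized as follows. Section 2 sets up real CICY's and describes
the walls between their chambers. Section 3 constructs transitions that preserve
the freeness of the involution. In Section 4 we combine them to prove (I), and
comment on the metric and on the low-energy physics. One step of the proof, which
concerns a short list of real systems of equations, is carried out in Section 5.
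Section 6 deals with fixed nodes and proves (II).

\section{$G_2$ manifolds from real complete intersections}

\subsection{Quotients and their transitions}

Let $w$ be an antiholomorphic involution of a Calabi-Yau threefold $\C$. In a
K\"ahler class that is odd under $w$, the Ricci-flat form obeys $w^*J=-J$ by
uniqueness. We choose the phase of the holomorphic three-form so that
$w^*\Omega=\bar\Omega$, which leaves its sign free. The torsion-free $G_2$
structure
\begin{equation}\label{phi}
\phi=J\wedge dx+{\rm Re}\,\Omega
\end{equation}
then descends to $\G$, whose Betti numbers are
\begin{equation}\label{betti}
b_2=h_{11}^+ ,\qquad b_3=1+h_{11}^-+h_{12} .
\end{equation}
Here $\pm$ refers to the parity under $w$. We call the fixed points of $w$ on a
variety $Y$ its real points, and denote their set by $Y(\R)$.

Consider a projective Calabi-Yau threefold $\C^\sharp$ with an antiholomorphic
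involution, whose only singularities are nodes. A {\em conifold transition} is a
passage between two desingularizations of $\C^\sharp$. Each is either a
projective small resolution to which $w$ lifts, or a smoothing along a real
parameter to which $w$ extends. Two quotients are {\em connected} if they are
joined by finitely many smooth deformations and conifold transitions. They are
{\em connected through manifolds} if, in addition, no smooth threefold on the
path has a real point. The only possible real points of the nodal threefolds are
then nodes.

\subsection{Real CICY's}

A CICY is cut out of $\Pa=\prod_{k=1}^r\CP^{n_k}$ by $h=\sum_kn_k-3$ transverse
equations $f_l$. Their degrees $D_{kl}$ form the configuration matrix and satisfy
$\sum_lD_{kl}=n_k+1$. As usual the matrix is assumed not to be block diagonal.
Then $\C$ is connected and $b_1(\C)=0$ \cite{Wang}.

Up to a change of coordinates, an antiholomorphic involution of $\Pa$ is a
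product of the following ones \cite{PP}:
\begin{equation}
\begin{array}{ll}
A:& z_i\to\bar z_i ,\\
B:& (z_1,z_2,\dots,z_n,z_{n+1})\to(-\bar z_2,\bar z_1,\dots,-\bar z_{n+1},\bar z_n),
\quad n\ \mbox{odd},\\
C:& (z;z')\to(\bar z';\bar z)\quad\mbox{on }\CP^n\times\CP^n .
\end{array}
\end{equation}
We write $\bar n$, $\hat n$ and $n,n'$ for the corresponding factors. The set
$\Pa(\R)$ is empty if there is a $B$ factor, and is connected otherwise.

For a polynomial $f$ of multidegree $d$, set $f^*(z)=\overline{f(wz)}$. Its degree
$\bar d$ is obtained from $d$ by exchanging the entries of each $C$ pair. We have
$f^{**}=(-1)^{\beta(d)}f$, where $\beta(d)$ is the total degree in the $B$
factors. As in \cite{PP,Grigorian}, we require $*$ to preserve the linear span of
the equations. One can then choose a basis in which the equations with $d=\bar d$
and $\beta(d)$ even are {\em real}, $f^*=f$, and the others form conjugate pairs
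$(f,f^*)$.

Systems of this shape make up a real form of the complex vector space of all
systems. Any property of the generic complex system therefore holds on a dense
open set of real systems. Smoothness and the absence of real points are open
conditions, so we may always assume that the system at hand is generic.

A degree is {\em even} if it has the form $d_1+\bar d_1$. A real polynomial of
even degree has a well-defined sign at each point of $\Pa(\R)$. We call it {\em
positive} if it is strictly positive at all of them, which is an empty condition
when there is a $B$ factor. Positive polynomials form an open convex cone. When
$\Pa(\R)\ne\emptyset$ this cone contains $\sum\mu\mu^*$, summed over the monomials
of degree $d_1$. The letter $\rho$ will always denote a generic positive
polynomial of the appropriate degree.

\subsection{The graph of a configuration}

It is standard to draw a configuration as a graph, with one vertex for each
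factor, one for each equation, and $D_{kl}$ edges between factor $k$ and equation
$l$. This graph is connected. Its genus, by which we mean its first Betti number,
is
\begin{equation}
\sum_k(n_k+1)-r-h+1=4 .
\end{equation}
The {\em star} of a set $K$ of factors is the subgraph formed by the edges that
end on $K$. We denote its genus by $e(K)$.

An {\em orbit} $O$ is a factor of type $A$ or $B$, or a pair of type $C$. Let
$\delta$ be the sum of $D_{kl}-1$ over the non-zero entries in the row of one of
its factors. For a pair, let $s$ be the number of equations that involve both
factors. Then
\begin{equation}\label{genus}
e(O)=\left\{\begin{array}{ll}
\delta&\mbox{for types $A$ and $B$},\\
2\delta+s-1&\mbox{for type $C$ with $s\ge1$},\\
2\delta&\mbox{for type $C$ with $s=0$}.
\end{array}\right.
\end{equation}
Only in the last case is the star disconnected. Stars of different orbits have no
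edge in common, so that
\begin{equation}\label{budget}
\sum_{O\subset K}e(O)\le e(K)\le4 .
\end{equation}
A {\em loop} is a $\CP^1$ that occurs in a single equation, necessarily with
degree two. An equation is {\em private} to $O$ if it involves no factor outside
$O$.

Let $m(K)$ be the dimension of $\prod_{k\in K}\CP^{n_k}$ minus the number of
equations that involve only factors in $K$. Equivalently,
\begin{equation}\label{m1}
m(K)=3-\sum_{k\notin K}n_k+\#\{\mbox{equations involving a factor outside }K\}.
\end{equation}
Suppose that $K$ is a proper subset. Let its star have $c$ components, and let $b$
of its equations also involve factors outside $K$. Counting vertices and edges
gives
\begin{equation}\label{m2}
m(K)=e(K)-c+b\ \ge\ e(K),
\end{equation}
where $b\ge c$ because the whole graph is connected.

\subsection{Walls between chambers}\label{walls}

Call a system of equations degenerate if some subset of them is not transverse.
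Degenerate systems form a proper algebraic set. A complex subvariety of
codimension two or more, or an irreducible hypersurface not preserved by $*$,
meets the real systems in real codimension at least two. Two smooth members of a
connected open set of real systems can therefore be joined within that set by a
polygonal path with the following property. Away from its ends, it meets the
degenerate systems only at finitely many generic points of $*$-invariant
irreducible hypersurfaces. We call these hypersurfaces walls.

At a generic point of a wall, let $I$ be a minimal non-transverse set of
equations, and let $K$ be the set of factors they involve. For dimensional reasons
the wall is a condition on the $f_l$ with $l\in I$ alone. By minimality, at any
point $z$ where transversality fails we have
\begin{equation}\label{tangent}
f_l(z)=0\quad(l\in I),\qquad\sum_{l\in I}\lambda_l\,df_l(z)=0,\qquad
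\mbox{all }\lambda_l\neq0 .
\end{equation}
The functionals $(f_l)\mapsto\sum\lambda_lf_l(z)$, with all $\lambda_l\neq0$ and
$z\in\prod_K\CP^{n_k}$, form a smooth irreducible variety in a projective space.
Equation \eqref{tangent} says that the hyperplane defined by $(f_l)$ is tangent to
this variety, so the wall is its projective dual. When a dual variety is a
hypersurface, its generic point is a hyperplane with a single point of tangency,
at which the Hessian is non-degenerate \cite[Ch.~1]{GKZ}. Hence the variety
$X_I\subset\prod_K\CP^{n_k}$ cut out by $I$ has exactly one singular point, an
ordinary double point. The conormal to the wall is the above functional, so the
wall depends on every equation in $I$. It follows that $I$ and $K$ are invariant
under the involution.

The remaining equations are generic. By Bertini's theorem, the zero set $X$ of the
whole system is smooth except over the double point, and its fibre over that point
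is cut out transversally in dimension $\dim X-\dim X_I$. Therefore
\begin{equation}\label{nodal}
\dim X_I\ge\dim X\quad\Longrightarrow\quad
X\mbox{ has at most isolated ordinary double points.}
\end{equation}
So far we have not used the Calabi-Yau condition. For a CICY we have
$\dim X_I\ge m(K)$. A wall with $m(K)\ge3$ will be called {\em nodal}: crossing it
is at worst a conifold transition. For a hypersurface all walls are nodal, with a
single node.

\section{Conifold transitions between real CICY's}

\subsection{An example}\label{example}

Take two $C$ pairs of $\CP^1$'s, with coordinates $(y;y')$ and $(z;z')$, and a
factor $\hat1$ with coordinates $\zeta$. For generic $a,b$ of bidegree $(2,2)$ in
$(y,z)$, consider the conjugate pair of equations
\begin{equation}\label{quat}
a\,\zeta_1+b\,\zeta_2=0,\qquad b^*\zeta_1-a^*\zeta_2=0 .
\end{equation}
They define Schoen's threefold, the fibre product of two rational elliptic
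surfaces $S$ and $S'$, with $h_{11}=h_{12}=19$ \cite{Schoen}. Its second cohomology
is $H^2(S)\oplus H^2(S')$ modulo the difference of the two fibre classes. The
involution exchanges the two summands, each of dimension ten, and the difference
of the fibre classes is even. Hence $h_{11}^+=9$, and we obtain a smooth manifold
$\G_S$ with $(b_2,b_3)=(9,30)$.

Eliminating $\zeta$ gives the tetraquadric
\begin{equation}\label{foursq}
R=aa^*+bb^*=0 ,
\end{equation}
which has $64$ nodes at $a=b=a^*=b^*=0$. On the real locus of the ambient space
$R=|a|^2+|b|^2$, so its real points are the eight nodes with $y'=\bar y$ and
$z'=\bar z$. For small $t>0$, the threefold $R+t\rho=0$ is smooth and has no real
point. We thus have a transition between smooth $G_2$ manifolds,
\begin{equation}\label{ex}
\left[\begin{array}{c||c}1&2\\1'&2\\1&2\\1'&2\end{array}\right]^{2,71}
\leftarrow
\left[\begin{array}{c||cc}\hat1&1&1\\1&2&0\\1'&0&2\\1&2&0\\1'&0&2\end{array}\right]^{9,30},
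\end{equation}
where the superscripts are $b_2,b_3$. The $B$ factor has disappeared, and freeness
on the left is due to a sign. We now show that a suitable sign can always be found.

Fix an orbit $O$ with $e(O)\le1$. Let $Y$ be the smooth variety cut out of the
other factors by the equations that do not involve $O$. Regard the equations that
do involve $O$ as polynomials in its coordinates. Their coefficients form a section
over $Y$ of a sum of globally generated line bundles. By Bertini's theorem, a
generic section is transverse to any given finite stratification of the space of
coefficients that is invariant under rescaling the equations. Strata of codimension
greater than $\dim Y$ are therefore missed, and the functions defining any other
stratum can be used as local coordinates on $Y$.

\subsection{Orbits of genus zero}\label{zero}

Suppose that $e(O)=0$, so that all non-zero entries in its rows equal one. There
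are three cases.

For a single factor $\CP^n$ we have the determinantal contraction of
\cite{CDLS,GH}. Here $\dim Y=4$, and the $n+1$ equations have a solution where their
determinant $R$ vanishes. Corank two occurs in codimension four, and corank three
in codimension nine. Thus $\C^\sharp=\{R=0\}$ has only nodes, and $\C$ is a small
resolution of it.

For a pair with $s=0$ we have $\dim Y=5$, and $\C^\sharp$ is defined by two
determinants $R$ and $R^*$. Its singular points are nodes, at which the two coranks
are $(2,1)$ or $(1,2)$. The involution exchanges these two kinds of node.

For a pair with $s=1$ we have $\dim Y=4$. Each factor appears alone in $n$
equations. Let $v$ and $v'$ be the vectors of signed maximal minors of these two
systems, let $M$ be the matrix of the common equation, and set $R=v^TMv'$. An
$n\times(n+1)$ matrix drops rank by one in codimension two, and by two in
codimension six. Near the first locus $v=\alpha_1u_1+\alpha_2u_2$, where the $u_i$ are
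independent vectors and the $\alpha_i$ are local coordinates. According to whether
neither, one or both of the systems drop rank, $R$ takes the local form
\begin{equation}
M_{11},\qquad\alpha_1M_{11}+\alpha_2M_{21},\qquad\sum_{i,j=1}^2\alpha_iM_{ij}\alpha'_j .
\end{equation}
The first is smooth. The second has a node where its four variables vanish. The
third occurs at isolated points, where generically $\det M_{ij}\ne0$, and gives a node.
The map $\C\to\C^\sharp$ has a $\CP^1$ over each node and is bijective elsewhere, so
it is again a small resolution.

In each case $R$ is linear in the coefficients of each equation that enters it.
Hence $\C^\sharp$ belongs to the CICY configuration obtained by deleting the rows
of $O$ and adding up the columns in each component of its star. In the first and
third cases $R^*$ is a constant multiple of $R$, and we rescale $R$ to be real. A
generic real perturbation smooths $\C^\sharp$.

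Now assume that $\C(\R)=\emptyset$. In the second case $\C^\sharp$ has no real point,
and neither do its small deformations. In the other two, the zeros of $R$ on $Y(\R)$
are finitely many nodes. Keeping $Y$ fixed, perturb the equations that involve $O$
slightly and generically. The new threefold still has no real point. Its polynomial
$R_1$ therefore has finitely many zeros on $Y(\R)$, and it is non-zero at the nodes
of $R$. Since $R_1$ is close to $R$, the product $RR_1$ is positive at a chosen point
of each component of $Y(\R)$. A connected four-manifold stays connected when finitely
many points are removed, so $RR_1\ge0$ on $Y(\R)$. As $R$ and $R_1$ have no common
real zero,
\begin{equation}
R+tR_1=0
\end{equation}
has no solution on $Y(\R)$ for $t>0$, and it is smooth for small $t$.

We conclude that {\em an orbit of genus zero can always be removed by a conifold
transition, which preserves freeness.}

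\subsection{Orbits of genus one}\label{one}

Suppose now that $e(O)=1$. Either $O$ is a single factor with row $(2,1,\dots,1)$,
or it is a pair with $\delta=0$ and $s=2$. In both cases $\dim Y=3$, and each factor
$\CP^n$ of $O$ is cut down to a line by $n-1$ linear equations. What remains is a
quadric on $\CP^1$, or two bilinear equations on $\CP^1\times\CP^1$. Thus $\C\to Y$
has degree two. For a single factor this structure is familiar from the study of
flops \cite{BCLR}.

Let $\Delta$ be the discriminant. For a single factor it is the determinant of the
quadric bordered by the linear equations. A pair is reduced to this case by
eliminating one of its factors with a determinant. So $\Delta$ is quadratic in the
coefficients of each equation. Its degree is $2d$, where $d$ is the sum of the degrees
of the equations involving $O$, taken in the remaining factors. By adjunction, $d$ is
the anticanonical degree of $Y$. We claim that the double cover
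\begin{equation}\label{double}
\C^\sharp:\quad\xi^2=\Delta
\end{equation}
of $Y$ has only nodes. In codimension one the two solutions come together, and
$\Delta$ has a simple zero. The other strata of codimension at most three all have
codimension exactly three, and are as follows.
\begin{itemize}
\item The quadric on $\CP^1$ vanishes identically. Then
$\Delta=q_{12}^2-q_{11}q_{22}$, with the $q_{ij}$ as local coordinates.
\item The two bilinear forms, seen as a $2\times2\times2$ tensor, are the product of a
vector in one of the three slots and an invertible matrix in the other two. The
discriminant is symmetric in the slots \cite[Ch.~14]{GKZ}, so we may take the two
matrices to be the identity and a small matrix $M$. Then
$\Delta=({\rm tr}\,M)^2-4\det M$, a non-degenerate form in the traceless part of $M$.
\item The $n-1$ linear equations of one factor drop rank. Locally they leave a $\CP^2$
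with one linear equation, whose coefficients $\alpha_1,\alpha_2,\alpha_3$ are local
coordinates. The other equations define a smooth conic in this $\CP^2$, and
$\Delta(\alpha)$ is the equation of the dual conic.
\end{itemize}
In each case $\Delta$ has a non-degenerate critical point, and the fibre of $\C\to Y$
is a curve. Being normal, $\C^\sharp$ is the Stein factorization of $\C\to Y$, and $\C$
is a small resolution of it.

The involution descends to $\C^\sharp$. We have $d=\bar d$. Moreover $\beta(d)$ is even,
because $n_k+1$ is even for $B$ factors and the equations of $Y$ are real or paired.
After rescaling $\xi$ by a constant, $w$ therefore acts on it by conjugation and
$\Delta$ is real. If $\C(\R)=\emptyset$, then $\C^\sharp$ has finitely many real points,
which forces
\begin{equation}\label{negative}
\Delta\le0\quad\mbox{on }Y(\R).
\end{equation}

Now let $\C'\subset Y\times\CP^1$ be a generic real hypersurface of degree $(d;2)$, with
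involution $B$ on the new factor. It is a CICY without real points, and the new factor
is an orbit of genus one. So $\C'$ is a small resolution of a nodal double cover
$\xi^2=\Delta'$ of the same $Y$, with $\Delta'\le0$ on $Y(\R)$. Smooth the two double
covers by passing to $\Delta-t\rho$ and $\Delta'-t\rho$. If \eqref{negative} holds, both
polynomials lie in the convex set of those that are strictly negative on $Y(\R)$, and
we join them within this set. Otherwise we join them without any constraint.

It remains to see which walls are crossed. Apply Section \ref{walls} to the branch
surface, which is defined by $\Delta$ and the equations of $Y$. The latter need only be
varied slightly, so they stay non-degenerate and $I$ must contain $\Delta$. If $K$ is the
set of factors involved in $I$, then $\dim X_I\ge m(K\cup O)-1$. By \eqref{nodal}, the
branch surface and hence the double cover have at most nodes, provided that
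\begin{equation}\label{H}
\begin{array}{c}
m(K)\ge3\ \mbox{ for every invariant set $K$ that contains}\\
\mbox{all the factors occurring in the equations of $O$.}
\end{array}
\end{equation}

We conclude that {\em an orbit of genus one satisfying \eqref{H} can be replaced by a
loop of type $B$, its equations being merged into one. This is done by conifold
transitions and preserves freeness.}

\subsection{Splittings}\label{split}

Read backwards, Section \ref{zero} gives three ways of splitting a real configuration.
\begin{itemize}
\item[(S1)] A real equation of degree $d_1+d_2$, with $d_i=\bar d_i$, is replaced by two
real equations of degrees $d_1$ and $d_2$, both linear in a new $\CP^1$. The new factor has
type $A$ or $B$ according to whether $\beta(d_1)$ is even or odd.
\item[(S2)] A real equation of degree $d_1+\bar d_1$ is replaced by
$a\zeta_1+b\zeta_2$ and its conjugate, where $a,b$ have degree $d_1$. The determinant is
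proportional to $aa^*+bb^*$ if the new factor has type $B$, and to $i(ab^*-ba^*)$ if it has
type $A$.
\item[(S3)] The two equations of a conjugate pair are split in conjugate ways, using a new
$C$ pair of $\CP^1$'s.
\end{itemize}
A generic member of the split configuration is one transition away from some smooth member
of the original one. If all walls of the original configuration are nodal, it is therefore
connected to any given smooth member $\C$. It is connected to $\C$ through manifolds in the
following two situations.
\begin{itemize}
\item[(a)] The ambient space of $\C$ has a $B$ factor.
\item[(b)] One equation of $\C$ is positive, and we apply (S2) to it with a new factor of
type $B$.
\end{itemize}
The first is clear. In the second we smooth the determinant to $aa^*+bb^*+t\rho$, as in the
example, and stay in the convex set of systems for which this equation is positive.

\section{The web of $G_2$ manifolds}

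We now prove (I). Each step applies to any real CICY, and goes through manifolds whenever
the involution is free at its start.

\subsection{Reduced configurations}\label{reduce}

Three kinds of equation can be solved at once, without changing $(\C,w)$. A linear equation
in a single factor lowers its dimension. A conic in a single $\CP^2$ replaces it by a
$\CP^1$. A bilinear equation private to a $C$ pair of $\CP^1$'s replaces the pair by one
$\CP^1$. Conjugate equations are solved together. We perform these simplifications, and
remove orbits of genus zero, for as long as possible.

Suppose that an orbit $O$ of genus one remains which is not a loop. We claim that it
satisfies \eqref{H}. If not, there is a proper set $K$ as in \eqref{H} with $m(K)\le2$. It
contains $O$ and at least one other orbit, and every orbit now has positive genus. By
\eqref{budget} and \eqref{m2}, $K$ consists of exactly two orbits of genus one, and $e(K)=2$.
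Their stars are connected, so they share exactly one equation. All other equations of $O$
are then private, and none of these is linear. If $O$ is a single factor, it is thus a loop
or a $\CP^2$ with a private conic. If $O$ is a pair, the equations involving only one of its
factors come in conjugate pairs, so they would be private and linear. There are none, and $O$
is a pair of $\CP^1$'s with a private bilinear equation. All these cases have been excluded,
which proves the claim.

We may therefore replace $O$ by a loop and start again. Each operation lowers $\dim\Pa$, and
none increases the number of factors with $n_k\ge2$. We arrive at a {\em reduced}
configuration, in which every orbit either consists of loops or has genus at least two. Call
an orbit {\em big} if it does not consist of loops. By \eqref{genus} its factors have
$n_k\ge2$, and by \eqref{budget} there are at most two big orbits.

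Suppose that there are two. Both have genus two and there are no loops. If their stars have
$c_1$ and $c_2$ components and share $t$ equations, the total genus being four gives
$t=c_1+c_2-1$. If $c_1=2$, the shared equations come in conjugate pairs, so $t=2$. Each factor
of the first orbit would then have $\delta=1$ and only one non-private equation. It would be a
loop or a $\CP^2$ with a conic, which is excluded. Hence $c_1=c_2=t=1$.

Suppose instead that there is one big orbit $O$. Since the graph is connected, every equation
involves $O$ and its star is connected. There are $4-e(O)\le2$ loops.

A reduced configuration is therefore of one of three kinds:
\begin{enumerate}
\item some big orbit has genus two and only one non-private equation, which involves all the
factors of $\Pa$;
\item there is one big orbit, and no two loops occur in the same equation;
\item there is no big orbit, and $\C$ is a tetraquadric.
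\end{enumerate}
We show next that in the first two cases the number of factors with $n_k\ge2$ can be lowered.
Reducing again and repeating, we always reach the third.

\subsection{Removing a big orbit}

\subsubsection{Orbits that define a del Pezzo surface}

In the first case, the private equations of $O$ cut out a smooth surface $S$. For a single
factor with $\delta=2$, it is $\CP^2$, a quadric or a cubic in $\CP^3$, or an intersection of
two quadrics in $\CP^4$. For a pair, the non-private equation is real and involves both
factors. The values $(\delta,s)=(1,1)$ would give loops or conics. So $(\delta,s)=(0,3)$, and
$S$ is cut out of $\CP^2\times\CP^2$ by two Hermitian forms.

If $S$ is a quadric, we rewrite it as $\CP^1\times\CP^1$. In the next three cases the
involution on $O$ has type $A$ or $C$, and one of the equations of $S$ is already a
$2\times2$ determinant:
\begin{itemize}
\item A real cubic surface contains a real line, since $27$ is odd. Its equation is then
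$\ell_1q_1-\ell_2q_2$, with real linear forms $\ell_i$ and real quadrics $q_i$.
\item Along a half-circle in a generic pencil of quadratic forms on $\R^5$, the number of
positive eigenvalues passes in unit steps from at least three to at most two. Some member has
rank four and signature $(2,2)$, and so equals $\ell_1\ell_2-\ell_3\ell_4$.
\item The determinant of a generic pencil of Hermitian forms on $\Co^3$ is a real cubic, so some
member has rank two. It equals $\pm(aa^*+bb^*)$ or $i(ab^*-ba^*)$, with $a,b$ linear.
\end{itemize}
The four entries of the determinant have no common zero on $S$, because $S$ is smooth.
Splitting it by (S1) or (S2) therefore does not change $(\C,w)$. Afterwards $O$ has genus one,
and its equations involve every factor. So \eqref{H} holds, and Section \ref{one} removes $O$.

We are left with the case in which every big orbit is a $\CP^2$ without private equations. Then
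$\C$ is a hypersurface, cubic in this $\CP^2$, and all walls are nodal. A real plane cubic has
real points, so $w$ can act freely only if there is a $B$ factor. We may thus apply (S1), with
$d_1$ the hyperplane class of $\CP^2$. Again $O$ acquires genus one and \eqref{H} holds.

\subsubsection{A single big orbit}\label{single}

In the second case the configuration has two properties. Every equation involves $O$, and one can
assign to the factors outside $O$, which are $\CP^1$'s, distinct equations in which they occur. By
\eqref{m1}, $m(K)\ge3$ for all $K\supset O$, so that all walls are nodal. Both properties survive
any splitting in which both pieces involve $O$. Indeed, a $\CP^1$ assigned to the old equation is
reassigned to a piece in which it occurs, and the new $\CP^1$ takes the other piece.

Assume first that there is a $B$ factor, or that $\C$ has real points. By Section \ref{split} we
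may then split at will. If $O$ is a single factor, we use (S1) and (S3) until every equation is
linear in it. If $O$ is a pair, its real equations have even degree. We split each of them by (S2),
choosing $d_1$ to involve only one factor of $O$. We then use (S3) until each equation has total
degree one in $O$. In both cases $O$ ends with genus zero, and Section \ref{zero} removes it.

Assume next that $w$ acts freely and that there is no $B$ factor. If there is a loop of type $A$, it
satisfies \eqref{H}, and Section \ref{one} turns it into a loop of type $B$. Otherwise there are no
loops, or a single $C$ pair of them. For these configurations we prove in Section \ref{positive} that
\begin{equation}\label{P}
\begin{array}{c}
\mbox{\em a system without real solutions can be deformed, through such systems,}\\
\mbox{\em to one in which one of the equations is positive.}
\end{array}
\end{equation}
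The walls crossed in doing so are nodal. Situation (b) of Section \ref{split} then provides a $B$
factor, and we continue as in the previous paragraph.

\subsection{The tetraquadrics}\label{tetra}

Finally let $\C$ be a tetraquadric $f=0$, with an orbit $O$ of type $A$ or $C$. If $w$ acts freely,
either there is a $B$ factor, or $\Pa(\R)$ is connected and one of $\pm f$ is positive. In all cases
we can apply (S2) with $d_1=(1,1,1,1)$ and a new factor of type $B$. The result is two multilinear
equations in $(\CP^1)^5$.

If $O$ has type $A$, it now has genus zero and we remove it. If it has type $C$, it has genus one and
satisfies \eqref{H}, and we replace it by a loop of type $B$. Either way we obtain a tetraquadric in
which $O$ has been traded for $B$ factors. After at most four such steps we reach
\begin{equation}\label{star}
\left[\begin{array}{c||c}\hat1&2\\\hat1&2\\\hat1&2\\\hat1&2\end{array}\right]^{0,73}.
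\end{equation}
At a generic real point of a wall, a member of this configuration would have exactly one node. That
node would be a real point, which is impossible. The smooth members of \eqref{star} thus form a single
chamber, whose quotient is $\G_*$. Together with Section \ref{positive}, this proves (I).

For later use, note that if $w$ acts freely on the tetraquadric, the steps of this subsection need no
fixed node. All the nodal threefolds map equivariantly to a $B$ factor, except the first one when $\Pa$
has no such factor. There we choose $a$ without zeros on $\Pa(\R)$, for instance close to a product of
terms $z_1+iz_2$ for the $A$ factors and $z_1z_1'+z_2z_2'$ for the $C$ pairs. Then $aa^*+bb^*$ is positive.

\subsection{Continuity of the metric}

Conifold transitions do not change the fundamental group of the threefold. All threefolds on our paths are
therefore simply connected, like the tetraquadric. For such varieties Rong and Zhang \cite{RZ1,RZ2} proved
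the following. Let $Z$ be the metric completion of the regular part of $\C^\sharp$, with its Ricci-flat
metric in an ample class. Along a projective Calabi-Yau smoothing in that class, or along a crepant
resolution with K\"ahler classes tending to it, the Ricci-flat manifolds $\C_t$ converge to $Z$ in the
Gromov-Hausdorff sense. The metrics also converge smoothly on compact subsets of the regular part, through
the natural embeddings $F_t$ (for resolutions this is due to Tosatti \cite{Tosatti}).

We take all classes odd under $w$, and check that the convergence is equivariant. Any limit of the $F_t$ is
a map $Z\to Z$ that does not increase distances. It is onto, because the volume of $\C_t$ outside the image
of a large compact set is small, while the Bishop-Gromov inequality bounds the volume of balls from below.
A surjective self-map of a compact metric space that does not increase distances is an isometry. So the
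$F_t$ realize the Gromov-Hausdorff convergence. They intertwine the involutions in the limit, and hence
$(\C_t\times S^1)/\sigma$ converges to $(Z\times S^1)/\sigma$.

Between transitions, the metric depends continuously on the complex structure and on the K\"ahler class,
and the odd K\"ahler classes form a convex cone. The paths in (I) thus lift to Gromov-Hausdorff continuous
paths of $G_2$ metrics.

\subsection{Betti numbers and black hole condensation}

Consider a transition from a small resolution to a smoothing, with $N$ nodes. Let the exceptional curves
span a subspace of $H_2$ with even and odd parts of dimensions $r_+$ and $r_-$. Then $h_{11}^\pm$ decreases
by $r_\pm$, and $h_{12}$ increases by $N-r_+-r_-$ \cite{GMS}. From \eqref{betti},
\begin{equation}\label{jump}
b_2'=b_2-r_+ ,\qquad b_3'=b_3+N-r_+-2r_- ,
\end{equation}
whether or not some nodes are fixed. For \eqref{ex} we have $N=64$, $r_+=7$ and $r_-=8$.

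This formula has a field theory interpretation along the lines of \cite{PP,KKP,GKP}. It is a physical
argument, and none of our proofs depends on it. The vanishing classes give $r_+$ vector multiplets and $r_-$
neutral chiral multiplets $T^i$. Each exchanged pair of nodes gives two chiral multiplets
$H_a,\tilde H_a$. At a fixed node the projection identifies the two halves of the hypermultiplet, and leaves
one neutral chiral multiplet $\Phi_b$. The ${\cal N}=2$ coupling becomes
\begin{equation}
{\cal W}=\sum_{i=1}^{r_-}T^i\Big(\sum_aq_i^aH_a\tilde H_a+\frac12\sum_bq_i^b\Phi_b^2\Big).
\end{equation}
There are $N$ light black hole fields in all. When they condense, $r_+$ of them are absorbed by the vector
multiplets and $r_-$ become massive together with the $T^i$, in agreement with \eqref{jump}.

\section{Real equations without real solutions}\label{positive}

\subsection{The list of cases}

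We now prove \eqref{P}. There is one big orbit $O$, of type $A$ or $C$, and possibly a $C$ pair of loops.
These loops occur in two conjugate equations. Over a real point of $O$, the two equations amount to one
complex quadratic equation on $\CP^1$, which always has a solution. So only the private equations of $O$
matter. They are read off from \eqref{genus}, with $e(O)=4$ in the absence of loops and $e(O)=2$ in their
presence:
\begin{center}
\begin{tabular}{l|l|l}
&no loops&a $C$ pair of loops\\\hline
$A$&$[\bar4\|5]$, $[\bar5\|3\,3]$, $[\bar5\|4\,2]$,&none, $[\bar4\|3]$, $[\bar5\|2\,2]$\\
&$[\bar6\|3\,2\,2]$, $[\bar7\|2\,2\,2\,2]$&\\\hline
$C$, $s=1$&one real equation on a surface&one real equation on a surface\\\hline
$C$, $s=3$&$n=3$: $(2,2),(1,1)^2$&$n=2$: $(1,1)$\\
&$n=3$: $(2,1),(1,2),(1,1)$&$n=3$: $(1,1)^3$\\
&$n=4$: $(2,0),(0,2),(1,1)^3$&\\\hline
$C$, $s=5$&$n=4$: $(1,1)^5$&
\end{tabular}
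\end{center}
For type $C$ we list bidegrees, with exponents for multiplicities. The real locus of $\CP^n\times\CP^n$ is a
copy of $\CP^n$, on which a real equation of bidegree $(1,1)$ is a Hermitian form. When $s=1$, the other
private equations cut out a connected complex surface in this $\CP^n$.

We use one criterion throughout. Let $q=(q_1,\dots,q_k)$ be real equations of the same even degree. Suppose
that, on the real solutions of the other private equations, $q/\rho$ {\em omits a ray} $\R_{\ge0}v$ of $\R^k$.
Replacing $q$ by $q-t\rho v$ then creates no real solution for any $t\ge0$. For large $t$ the combination
$-v\cdot(q-t\rho v)$ is positive, which gives \eqref{P} after a change of basis.

For $k=1$ the criterion holds as soon as the other equations have a connected or empty real locus. This
settles $[\bar5\|4\,2]$ and $[\bar5\|2\,2]$, since a real quadric of positive dimension is connected or empty.
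It also settles $s=1$ and the single Hermitian form. Systems in which all degrees are odd, and the empty
system, always have real solutions. Seven cases remain.

\subsection{Systems of quadrics}

We use the method of Agrachev and Lerario \cite{AL}, in a form that can be derived in a few lines. Let $V$ be
$\R^7$, $\R^8$, $\Co^4$ or $\Co^5$, and let $q_1,\dots,q_k$ be quadratic or Hermitian forms on it, with $k\ge2$.
For $\epsilon>0$, set
\begin{equation}
E=\{(u,[x])\in S^{k-1}\times\mathbb{P}(V):\ u\cdot q(x)\ge\epsilon|x|^2\} .
\end{equation}
The fibre of the projection $\pi:E\to S^{k-1}$ over $u$ retracts onto the projective space spanned by the
eigenvectors of $u\cdot q$ with eigenvalue at least $\epsilon$. Let $\Lambda$ be the closed set of $u$ for which
this space has real dimension greater than four. With $\Z_2$ coefficients,
\begin{equation}\label{leray}
H_{k+3}(\pi^{-1}\Lambda)\to H_{k+3}(E)\quad\mbox{is onto.}
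\end{equation}

To see this, note that $R^4\pi_*\Z_2$ is the constant sheaf on the closed set where that dimension is at least
four. For our choices of $V$ this set cannot contain both $u$ and $-u$. It is a proper subset of the sphere, so
$H^{k-1}(S^{k-1},R^4\pi_*\Z_2)=0$. Hence $H^{k+3}(E)$ injects into the hypercohomology of the truncation
$\tau_{\ge5}R\pi_*\Z_2$. The truncation is supported on $\Lambda$, so this injection factors through restriction
to $\pi^{-1}\Lambda$. Dualizing gives \eqref{leray}.

Let $Z\subset\mathbb{P}(V)$ be the common zero set of the forms. The space $E$ projects into the complement of
$Z$. Conversely, for small $\epsilon$, a given compact subset of this complement lifts to $E$ by $u=q/|q|$.

\subsubsection{Two Hermitian forms on $\Co^4$}

Here $Z$ is connected or empty (compare \cite{LM}). Indeed, if $Z\neq\emptyset$, no combination of the forms is
definite. So $\Lambda$ is empty and $H_5(E)=0$. If $Z$ were disconnected, a closed hypersurface separating two parts
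of it would be a non-zero class in $H_5(\CP^3\setminus Z)$ that lifts to $E$, a contradiction. The criterion with
$k=1$ now settles $(2,2),(1,1)^2$ and $(1,1)^3$.

\subsubsection{Two quadrics and a cubic}

Let $V=\R^7$ and $k=2$, and let the cubic $f$ have no zero on $Z$. If $Z$ is empty, the criterion applies to $q_2$ on
the quadric $q_1=0$. Otherwise no $u\cdot q$ is definite, and $\Lambda$ is a finite union of arcs and points, over
which the fibres retract onto hyperplanes. By \eqref{leray}, the class of $\{f=0\}$ in $H_5(\RP^6\setminus Z)$ is a sum
of hyperplanes, on each of which some $u\cdot q$ is positive.

The class of such a hyperplane depends only on the component of $u$ in the set where $u\cdot q$ has six positive
eigenvalues. Let this set have $c$ components. Around the circle, the number of positive eigenvalues passes $2c$ times
between $5$ and $6$, and $2c$ times between $1$ and $2$. It makes each of the three intermediate steps at least twice.
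Since $\det(u\cdot q)$ has at most $14$ zeros on the circle, $4c+6\le14$, and so $c\le2$.

The class of the cubic is non-zero in $H_5(\RP^6)$, so the sum has an odd number of terms. It therefore reduces to one
hyperplane $\ell=0$. Any path joining two points of $Z$ then crosses $\{f\ell=0\}$ an even number of times, and we may
assume that $f\ell>0$ on $Z$. The segment from $f$ to $\ell\,|x|^2$ consists of cubics with no zero on $Z$. At its end the
real locus of the cubic is the hyperplane $\ell=0$. Some $u\cdot q$ is positive there, so $q$ omits a ray.

\subsubsection{Four quadrics on $\R^8$ and five Hermitian forms on $\Co^5$}

In both cases $V$ has real dimension $2k$, the manifold $\mathbb{P}(V)$ has dimension $k+3$, and $Z$ is empty. The
fundamental class of $\mathbb{P}(V)$ lifts to $E$. By \eqref{leray}, there is a connected component $\Gamma$ of $\Lambda$
such that $\pi^{-1}\Gamma\to\mathbb{P}(V)$ is non-zero on $H_{k+3}$, and hence surjective. So for each $x\neq0$ there is a
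$u\in\Gamma$ with $u\cdot q(x)>0$. If $\Gamma$ lies in an open hemisphere $u\cdot v<0$, then $q$ omits the ray through $v$,
and we are done.

Otherwise the origin lies in the convex hull of $\Gamma$. By Fenchel's theorem \cite{Fenchel}, a point in the convex hull
of a compact connected subset of $\R^k$ is a convex combination of at most $k$ of its points. We obtain positive multiples
$p_i$ of forms $u_i\cdot q$, with $u_i\in\Gamma$, whose sum is zero. Each $p_i$ is positive definite on a subspace $N_i$ of
real codimension two. Fewer than $k$ such subspaces would have a common non-zero vector, so there are exactly $k$ terms:
\begin{equation}\label{sumzero}
p_1+\dots+p_k=0 .
\end{equation}
We claim that the common zero set $T$ of the $p_i$ in the unit sphere of $V$ is a torus.

First, $p_1,\dots,p_{k-1}$ are transverse along $T$. If this failed at $x$, the common kernel $W$ of the differentials
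$dp_i(x)$ would have dimension at least $k+2$. It contains $x$, and each $p_i$ descends to $W/\R x$, which has dimension at
least $k+1$. Since $x\notin N_i$, the image of $N_i\cap W$ in this quotient has codimension at most one. These $k$ images have
a common non-zero vector. All the $p_i$ are positive on it, contradicting \eqref{sumzero}.

Next, write $p_i=P_i-|x_i|^2$, where $x\mapsto x_i\in\R^2$ is a linear map with kernel $N_i$, scaled so that $P_i$ is positive
definite. Then $\sum P_i=\sum|x_i|^2$, so the $x_i$ are coordinates on $V$. Deform each $P_i$ linearly to
$\frac1k\sum_j|x_j|^2$. Equation \eqref{sumzero} and positivity on $N_i$ hold throughout. Transversality therefore persists,
and the topology of $T$ does not change. At the end $T$ is the torus $|x_1|=\dots=|x_k|$, as claimed.

By transversality, the $u_i$ span a hyperplane $v^\perp$ of $\R^k$. Thus $T$ is exactly the set of unit vectors at which $q$
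is a multiple of $v$. This multiple never vanishes and $T$ is connected, so $q$ omits one of the two rays through $\pm v$.

\subsection{Three Hermitian forms on a complex quadric}

For $(2,0),(0,2),(1,1)^3$, we have three Hermitian forms without common zero on a smooth quadric threefold $Q\subset\CP^4$. We
must show that $\psi=q/|q|:Q\to S^2$ is not onto. The group $H^2(Q,\R)$ is spanned by the hyperplane class $H$, and $H^3\neq0$.
The pull-back of the area class of $S^2$ has square zero, so it vanishes. Hence $\psi$ has degree zero on every line of $Q$.

On a line, seen as the unit sphere in $\R^3$, the map $q/|x|^2$ is the restriction of an affine map $\R^3\to\R^3$. Suppose that
$\psi$ took opposite values at two points of the line. The affine map would vanish at an interior point of the ball but nowhere on
the sphere. It would then be invertible, and $\psi$ would have degree $\pm1$. So this does not happen.

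Now suppose that $\psi$ is onto. Given $v\in S^2$, choose $y$ with $\psi(y)=-v$. The tangent hyperplane at $y$ meets $Q$ in a union of
lines through $y$, so it misses $\psi^{-1}(v)$. Thus $H$ vanishes on the preimage of a neighbourhood of $v$. Using the vertices, edges and
faces of a fine triangulation, cover $S^2$ by three open sets, each a disjoint union of sets small enough for this to apply. Then $Q$ is
covered by three open sets on each of which $H$ vanishes. This implies $H^3=0$, a contradiction.

\subsection{A vector field transverse to a sphere}

The last case is $(2,1),(1,2),(1,1)$. It consists of a non-degenerate Hermitian form $q$ on $\Co^4$ and a complex polynomial $g$ of
bidegree $(2,1)$, with no common zero in $\CP^3$. If $q$ is definite we are done. If it had signature $(2,2)$, it would vanish on a
projective line. There $g$ is a section of a line bundle of degree one and would have a zero. So we may take $q=|z|^2-|z_0|^2$ with
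$z\in\Co^3$. Its zero set is the unit sphere $S^5$ in the chart $z_0=1$.

Write $g$ as the $q$-product of $(z_0,z)$ with a vector $(B_0,B)$ of holomorphic quadratic forms. On the sphere,
\begin{equation}
g=\langle B(z),z\rangle-B_0(z)=\langle X(z),z\rangle,\qquad X(z)=B(z)-B_0(z)\,z .
\end{equation}
Thus $X$ is a holomorphic vector field transverse to $S^5$. Such fields were studied by Douady and Ito \cite{Ito}, and we adapt their
argument.

Since $S^5$ is simply connected, $g$ has a logarithm on it. So $X$ is homotopic, through fields without zeros on the sphere, first to
$g(z)z$ and then to $z$. It therefore vanishes somewhere in the ball. The zeros of $X$ are the points where $(B_0,B)$ is proportional to
$(z_0,z)$, a condition that is covariant under $U(3,1)$. We may thus choose coordinates in which $X(0)=B(0)=0$.

For $|z|=1$, the function $\langle X(tz),z\rangle/t$ is holomorphic in $t$, and equals $g(tz)$ when $|t|=1$. Its winding number on that
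circle is zero, so it has no zero in the disc. Consequently the polynomials
\begin{equation}
g_t=\langle B(tz)/t,z\rangle-B_0(tz),\qquad0\le t\le1,
\end{equation}
which again come from bidegree $(2,1)$, have no zero on the sphere. At $t=0$ we get $\langle X'(0)z,z\rangle$. By the Toeplitz-Hausdorff
theorem its values form a compact convex set. This set misses the origin, so it lies in an open half-plane bounded by a line through the
origin. We can then deform $g_0$ linearly to a constant in this half-plane, that is, to a multiple of $z_0^2\bar z_0$. The zero set of the
latter is $z_0=0$, where $q$ is positive. The criterion applies to $q$.

This completes the proof of \eqref{P}, and with it that of (I).

\section{Fixed nodes and a $\Z_{16}$ invariant}

Our paths pass through fixed nodes, of the local type described in Section 5 of \cite{PP}. We now show that this is sometimes unavoidable,
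even if arbitrary Calabi-Yau threefolds are allowed as intermediate steps.

Let $w$ act freely, and set $M=\C/w$. The space $(\C\times\R)/\sigma$ is the orientation line bundle of $M$. Its $G_2$ structure \eqref{phi}
gives a spin structure on $TM\oplus\det TM$, which is the same as a ${\rm Pin}^-$ structure on $M$ \cite{KT}. The bordism groups in dimension
six are $\Omega_6^{{\rm Pin}^-}=\Z_{16}$ and $\Omega_6^{\rm Spin}=0$ \cite{ABP}. We obtain a deformation invariant
\begin{equation}
\kappa(\C,w,\Omega)=[M]\in\Z_{16},
\end{equation}
which may depend on the sign of $\Omega$.

Consider a conifold transition between two free involutions, and carry $\Omega$ continuously through it. The quotients $M$ and $M'$ are obtained
from one ${\rm Pin}^-$ manifold with boundary by gluing in local pieces $A_p$ and $A_p'$, one for each $w$-orbit $p$ of nodes. Cutting and pasting
gives
\begin{equation}\label{local}
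\kappa-\kappa'=\sum_p\,[A_p\cup-A_p'] .
\end{equation}
For an exchanged pair of nodes, each piece is a neighbourhood of $S^2$ or $S^3$, with boundary $S^2\times S^3$. Their union is simply connected,
hence spin, and contributes zero. Thus {\em transitions without fixed nodes conserve $\kappa$.}

For a fixed node that is resolved on one side and smoothed on the other, the pieces retract onto $\RP^2$ and $\RP^3$. Their union has Euler
characteristic one. The Euler characteristic modulo two is a bordism invariant, so {\em such a node contributes an odd element of $\Z_{16}$.}

Consider first $\G_*$. Its three-form is the residue of $\omega/f$, where $f$ is the equation and $\omega$ is a fixed real four-form with values
in ${\cal O}(2,2,2,2)$. By Section \ref{tetra}, $f$ and $-f$ lie in the same chamber. A path between them takes $\Omega$ to $-\Omega$, so $\kappa$
has the same value $\kappa_*$ for both signs. We also saw there that every tetraquadric with a free involution is connected to $\G_*$ without fixed
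nodes. All of them, in any of the nine types of \cite{PP}, therefore have $\kappa=\kappa_*$ for both signs of $\Omega$.

Now return to the transition \eqref{ex}, with its eight fixed nodes. They correspond to the eight solutions $p$ of $a=b=0$ in $\CP^1\times\CP^1$.
Take $\Omega$ to be the residue of $\omega/(R+t\rho)$ on the smoothing, and the pull-back of the residue of $\omega/R$ on the resolution. Near a fixed
node the functions $a,b,a^*,b^*$ are local coordinates, so the ${\rm Pin}^-$ manifold $A_p\cup-A_p'$ varies continuously with the triple $(a,b,p)$. The
triples for which $a$ and $b$ meet transversally at $p$ form a Zariski open subset of a complex vector bundle over $\CP^1\times\CP^1$, which is
connected. The eight contributions to \eqref{local} are therefore equal. Since they are odd, their sum is $8$ modulo $16$:
\begin{equation}
\kappa(\G_S)=\kappa_*+8\neq\kappa_* .
\end{equation}
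Hence no chain of conifold transitions on which the involution always acts freely leads from $\G_S$ to a tetraquadric. The ambient space of $\G_S$ has
a $B$ factor, and (II) is proved.

Odd values of $\kappa$ occur as well. The parity of $\kappa$ is that of $\chi(M)=h_{11}-h_{12}$, so that \eqref{betti} gives
\begin{equation}
\kappa\equiv1+b_2+b_3\pmod2 .
\end{equation}
Thus $\kappa_*$ is even. A generic positive equation of bidegree $(3,3)$ on a $C$ pair of $\CP^2$'s defines a threefold with $(h_{11},h_{12})=(2,83)$
and no real point. Its quotient has $(b_2,b_3)=(1,85)$ and odd $\kappa$. The smooth quotients of CICY's therefore fall into at least three classes when
fixed nodes are forbidden, and by (I) into a single one when they are allowed.

\begin{thebibliography}{99}

\bibitem{CDLS}
P.~Candelas, A.~M.~Dale, C.~A.~L\"utken and R.~Schimmrigk,
``Complete intersection Calabi-Yau manifolds,'' Nucl.\ Phys.\ {\bf B298} (1988) 493.

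\bibitem{GH}
P.~S.~Green and T.~H\"ubsch, ``Connecting moduli spaces of Calabi-Yau threefolds,''
Commun.\ Math.\ Phys.\ {\bf 119} (1988) 431.

\bibitem{CGH}
P.~Candelas, P.~S.~Green and T.~H\"ubsch, ``Rolling among Calabi-Yau vacua,''
Nucl.\ Phys.\ {\bf B330} (1990) 49.

\bibitem{Wang}
S.-S.~Wang, ``On the connectedness of the standard web of Calabi-Yau 3-folds and small
transitions,'' arXiv:1603.03929.

\bibitem{Strominger}
A.~Strominger, ``Massless black holes and conifolds in string theory,''
Nucl.\ Phys.\ {\bf B451} (1995) 96 [hep-th/9504090].

\bibitem{GMS}
B.~R.~Greene, D.~R.~Morrison and A.~Strominger, ``Black hole condensation and the unification
of string vacua,'' Nucl.\ Phys.\ {\bf B451} (1995) 109 [hep-th/9504145].

\bibitem{Joyce}
D.~Joyce, ``Compact Riemannian 7-manifolds with holonomy $G_2$. II,''
J.\ Diff.\ Geom.\ {\bf 43} (1996) 329.

\bibitem{HM}
J.~A.~Harvey and G.~Moore, ``Superpotentials and membrane instantons,'' hep-th/9907026.

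\bibitem{PP}
H.~Partouche and B.~Pioline, ``Rolling among $G_2$ vacua,'' hep-th/0011130.

\bibitem{Grigorian}
S.~Grigorian, ``Betti numbers of a class of barely $G_2$ manifolds,'' arXiv:0909.4681.

\bibitem{KKP}
P.~Kaste, A.~Kehagias and H.~Partouche, ``Phases of supersymmetric gauge theories from M-theory
on $G_2$ manifolds,'' hep-th/0104124.

\bibitem{GKP}
A.~Giveon, A.~Kehagias and H.~Partouche, ``Geometric transitions, brane dynamics and gauge
theories,'' hep-th/0110115.

\bibitem{Hori}
K.~Hori, K.~Hosomichi, D.~C.~Page, R.~Rabad\'an and J.~Walcher, ``Non-perturbative orientifold
transitions at the conifold,'' hep-th/0506234.

\bibitem{CC}
P.~Candelas and A.~Constantin, ``Completing the web of $\Z_3$-quotients of complete intersection
Calabi-Yau manifolds,'' arXiv:1010.1878.

\bibitem{DIK}
A.~Degtyarev, I.~Itenberg and V.~Kharlamov, ``On the number of components of a complete
intersection of real quadrics,'' arXiv:0806.4077.

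\bibitem{JK}
D.~Joyce and S.~Karigiannis, ``A new construction of compact torsion-free $G_2$-manifolds by gluing
families of Eguchi-Hanson spaces,'' J.\ Diff.\ Geom.\ {\bf 117} (2021) 255.

\bibitem{CPS}
S.-K.~Chiu, D.~Platt and C.~Spicer, ``Nowhere-vanishing harmonic 1-forms on real loci of K3-fibred
Calabi-Yau 3-folds,'' arXiv:2606.31224.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, {\it Discriminants, Resultants, and
Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Schoen}
C.~Schoen, ``On fiber products of rational elliptic surfaces with section,''
Math.\ Z.\ {\bf 197} (1988) 177.

\bibitem{BCLR}
C.~Brodie, A.~Constantin, A.~Lukas and F.~Ruehle, ``Flops for complete-intersection Calabi-Yau
threefolds,'' arXiv:2112.12106.

\bibitem{RZ1}
X.~Rong and Y.~Zhang, ``Continuity of extremal transitions and flops for Calabi-Yau manifolds,''
arXiv:1012.2940.

\bibitem{RZ2}
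X.~Rong and Y.~Zhang, ``Degenerations of Ricci-flat Calabi-Yau manifolds,''
Commun.\ Contemp.\ Math.\ {\bf 15} (2013) 1250057.

\bibitem{Tosatti}
V.~Tosatti, ``Limits of Calabi-Yau metrics when the K\"ahler class degenerates,''
J.\ Eur.\ Math.\ Soc.\ {\bf 11} (2009) 755.

\bibitem{AL}
A.~Agrachev and A.~Lerario, ``Systems of quadratic inequalities,'' arXiv:1012.5731.

\bibitem{LM}
Yu.~Lyubich and A.~Markus, ``Connectivity of level sets of quadratic forms and Hausdorff-Toeplitz
type theorems,'' Positivity {\bf 1} (1997) 239.

\bibitem{Fenchel}
W.~Fenchel, ``\"Uber Kr\"ummung und Windung geschlossener Raumkurven,''
Math.\ Ann.\ {\bf 101} (1929) 238.

\bibitem{Ito}
T.~Ito, ``A Poincar\'e-Bendixson type theorem for holomorphic vector fields,''
RIMS K\^oky\^uroku {\bf 878} (1994) 1.

\bibitem{KT}
R.~C.~Kirby and L.~R.~Taylor, ``Pin structures on low-dimensional manifolds,'' in {\it Geometry of
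Low-Dimensional Manifolds 2}, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 151} (1990) 177.

\bibitem{ABP}
D.~W.~Anderson, E.~H.~Brown and F.~P.~Peterson, ``The structure of the Spin cobordism ring,''
Ann.\ Math.\ {\bf 86} (1967) 271; ``Pin cobordism and related topics,''
Comment.\ Math.\ Helv.\ {\bf 44} (1969) 462.

\end{thebibliography}
\end{document}
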